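# A short proof of well-posedness for the Cahn–Hilliard equation on random walk spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazón and Toledo proved that the doubly nonlocal Cahn–Hilliard equation on a random walk space, with a general maximal monotone nonlinearity, has a unique mild solution in $L^1$. We give an elementary proof from one triangle inequality and one estimate for a Lipschitz ordinary differential equation. It solves no stationary problem and uses no theorem of nonlinear semigroup theory. It also removes three hypotheses: connectedness, the Poincaré inequality, and the strict bounds on the initial mass. The same construction gives the strong solutions.

## 1. The theorem and what is new

### Setting

Let $m^1,m^2$ be random walks (Markov kernels) on a measurable space $X$, and put
$$P_if(x)=\int_X f\,dm^i_x,\qquad \Delta_i=P_i-I .$$
Let $\nu_1,\nu_2$ be finite nonzero measures, with $\nu_1$ reversible for $m^1$ and $\nu_2$ invariant for $m^2$. As in [MT], assume that their $L^1$ norms are equivalent, that is, $C^{-1}\nu_1\le\nu_2\le C\nu_1$.

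Let $c>0$, and let $\gamma$ be a maximal monotone graph in $\mathbb R\times\mathbb R$ with $0\in\gamma(0)$. Its range $\operatorname{Ran}\gamma$ is an interval with possibly infinite endpoints $\gamma^-$ and $\gamma^+$. For $r\in\operatorname{Ran}\gamma$, let $\beta(r)$ be the element of $\gamma^{-1}(r)$ of least absolute value. The function $\beta$ is nondecreasing.

Write $P=P_1$, $\Delta=\Delta_1$ and $K=-\Delta_2-cI$. The Cahn–Hilliard problem is
$$u'=A(u,v):=\Delta(v+Ku),\qquad u\in\gamma(v),\qquad u(0)=u_0. \tag{1}$$
It includes the polynomial, logarithmic and obstacle potentials.

All spaces $L^p$, and the inner product $\langle\cdot,\cdot\rangle$, refer to the probability measure $\nu=\nu_1/\nu_1(X)$. By Jensen's inequality and invariance, $P_i$ is a contraction on $L^1(\nu_i)$ and $L^2(\nu_i)$. Together with reversibility and the comparability of the measures, this gives the only two facts about the walks that the main proof uses:

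* $P$ is a contraction on $L^1$ and a self-adjoint contraction on $L^2$.
* $K$ is bounded on $L^1$ and on $L^2$.

Set $\omega=\|\Delta K\|_{L^1\to L^1}$ and $\kappa=\|K\|_{L^2\to L^2}$.

### Mild solutions

Let
$$\Gamma=\{(u,v)\in L^1\times L^2:\ u\in\gamma(v)\text{ a.e.}\}.$$
Fix $T>0$. A *grid* $0\le t_0<\dots<t_N\le T$ has steps $h_k=t_k-t_{k-1}$ and mesh $h=\max\{t_0,h_1,\dots,h_N,T-t_N\}$. A *scheme* on the grid consists of $z_0\in L^1$ and pairs $(z_k,y_k)\in\Gamma$ for $1\le k\le N$. Its residuals and total residual are
$$e_k=z_k-z_{k-1}-h_kA(z_k,y_k),\qquad R=\sum_{k=1}^N\|e_k\|_1 .$$

A function $u\in C([0,T];L^1)$ with $u(0)=u_0$ is a *mild solution* of (1) if for every $\eta>0$ there is a scheme with
$$h\le\eta,\qquad R\le\eta,\qquad \max_{0\le k\le N}\|z_k-u(t_k)\|_1\le\eta. \tag{2}$$

This is the usual notion [AMRT, Appendix] for the inclusion $u'+(\mathbf B_\gamma+\mathbf G)u\ni0$ studied in [MT]. Indeed, the operators there are
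$$\mathbf B_\gamma=\{(u,-\Delta v):(u,v)\in\Gamma\},\qquad \mathbf G=(P_1P_2-I)+(c-1)\Delta_1-\Delta_2=-\Delta K .$$
Since $u$ is uniformly continuous, approximation at the nodes is equivalent to uniform approximation by the associated step functions. Some authors also require $t_0=0$, $t_N=T$ or $z_0=u_0$. The proof covers those conventions too.

**Theorem 1.** *For every $u_0\in L^1$ with $\gamma^-\le u_0\le\gamma^+$ and every $T>0$, problem (1) has exactly one mild solution on $[0,T]$. Solutions with data $u_0$ and $\tilde u_0$ satisfy*
$$\|u(t)-\tilde u(t)\|_1\le e^{\omega t}\|u_0-\tilde u_0\|_1 . \tag{3}$$

A mild solution restricts to a mild solution on any shorter interval $[0,t]$. The theorem therefore gives a unique mild solution on $[0,\infty)$.

### Previous results

Gal and Shomberg [GS] proved well-posedness for integrable convolution kernels and smooth potentials. The general result is the main theorem of Mazón and Toledo [MT, Theorem 4.4]. It is the existence and uniqueness assertion of Theorem 1 under three further hypotheses:

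1. the space is $m^1$-connected;
2. the walk $m^1$ satisfies a Poincaré inequality;
3. $\gamma^-<\int u_0\,d\nu<\gamma^+$.

Their proof rests on the theory of the nonlocal porous medium equation developed by Solera and Toledo [ST]. That theory solves the nonlinear stationary problem, using Poincaré inequalities to bound its approximations. It proves a comparison principle, identifies the closure of the domain of $\mathbf B_\gamma$, and solves the forced evolution by nonlinear semigroup theory [CL]. Mazón and Toledo then add $\mathbf G$ by a fixed-point argument and continue the solution in time. I know of no other proof in this generality.

Recent work on the porous medium equation on graphs [BKSW, BHSW] needs no Poincaré inequality. It also proceeds through stationary problems and semigroup theory. The underlying result in [BKSW] concerns continuous nonlinearities on all of $\mathbb R$, which excludes the logarithmic and obstacle cases.

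### What is new

Section 2 replaces this whole chain of arguments and removes hypotheses 1–3.

The idea is that the definition of a mild solution allows residuals, so the implicit Euler equations never have to be solved. An ordinary differential equation produces curves that satisfy the constraint $u\in\gamma(v)$ exactly and the evolution equation approximately. These curves can be sampled on any grid. Consequently, both existence and uniqueness need only a comparison of two schemes on the *same* grid. The comparison of different grids, which is the core of the Crandall–Liggett theorem, does not arise.

The tools are Picard's theorem, the fundamental theorem of calculus for Lipschitz curves in a Hilbert space, and elementary facts about monotone graphs in the plane (see [Br]).

The individual devices are classical. Lemma 2 is $L^1$ accretivity in the spirit of Brezis and Strauss [BS]. The regularization in Lemma 3 is of Yosida type; compare [DS, GST]. Testing with the time derivative of the chemical potential is a standard regularity estimate for Cahn–Hilliard equations; see, for example, [GGG]. The conclusion follows the principle that stability and consistency imply convergence [LR]. The contribution is to combine them into a complete proof that bypasses the stationary problem.

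Section 3 recovers and extends the companion theorem of [MT] on strong solutions. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

**Lemma 2 (stability).** *Two schemes on the same grid, with $\omega h<1$, satisfy*
$$\max_k\|z_k-\tilde z_k\|_1\le e^{\omega T/(1-\omega h)}\big(\|z_0-\tilde z_0\|_1+R+\tilde R\big).$$

*Proof.* Put $Z_k=z_k-\tilde z_k$ and $Y_k=y_k-\tilde y_k$. Since $\Delta=P-I$,
$$Z_k+h_kY_k=Z_{k-1}+h_kPY_k+h_k\Delta KZ_k+e_k-\tilde e_k .$$
Monotonicity of $\gamma$ gives $Z_kY_k\ge0$ a.e. Hence the left side has $L^1$ norm exactly $\|Z_k\|_1+h_k\|Y_k\|_1$. Apply the triangle inequality on the right. Since $\|PY_k\|_1\le\|Y_k\|_1<\infty$, the terms in $Y_k$ cancel, leaving
$$(1-\omega h_k)\|Z_k\|_1\le\|Z_{k-1}\|_1+\|e_k\|_1+\|\tilde e_k\|_1 . \tag{4}$$
Iterate, using $(1-\omega h_k)^{-1}\le e^{\omega h_k/(1-\omega h)}$. ∎

A *test curve* is a pair of Lipschitz maps $U,V:[0,T]\to L^2$ with $(U(t),V(t))\in\Gamma$ for every $t$. Its *defect* is
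$$d(U,V)=\|U(0)-u_0\|_1+\int_0^T\|U'-A(U,V)\|_1\,dt .$$

**Lemma 3 (approximate solutions).** *There are test curves with arbitrarily small defect.*

*Proof.* Let $a$ be the truncation of $u_0$ to a compact interval that contains $0$ and lies in $\operatorname{Ran}\gamma$. By dominated convergence, we can make $\|a-u_0\|_1$ as small as we wish. The function $b=\beta(a)$ is bounded and measurable, and $(a,b)\in\Gamma$.

Fix $\varepsilon>0$. Since $\gamma$ is maximal monotone, every real number $w$ has a unique decomposition
$$w=p(w)+\varepsilon q(w),\qquad p(w)\in\gamma(q(w)).$$
The increments of $p$ and $\varepsilon q$ have the same sign and add up to the increment of $w$. Thus both functions are $1$-Lipschitz. Both vanish at $0$. The equation
$$W'=A\big(p(W),q(W)\big),\qquad W(0)=a+\varepsilon b,$$
therefore has a globally Lipschitz right side on $L^2$. By Picard's theorem it has a solution $W\in C^1([0,T];L^2)$.

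Then $U=p(W)$ and $V=q(W)$ form a test curve starting at $(a,b)$. With $\mu=V+KU$, we have
$$U'+\varepsilon V'=W'=\Delta\mu \qquad\text{for a.e. }t. \tag{5}$$
So $U'-A(U,V)=-\varepsilon V'$, and it remains to show that $\varepsilon V'$ is small.

Let $D(f)=-\langle\Delta f,f\rangle$. Expanding $\|f+\Delta f\|_2^2\le\|f\|_2^2$ gives
$$\|\Delta f\|_2^2\le2D(f). \tag{6}$$
Because $\gamma$ is monotone and $p$ is $1$-Lipschitz, difference quotients give
$$\langle U',V'\rangle\ge0,\qquad\|U'\|_2\le\|W'\|_2 .$$
Using the self-adjointness of $\Delta$, then (5) and (6), we obtain for a.e. $t$
$$\begin{aligned}
\frac{d}{dt}D(\mu)=-2\langle\Delta\mu,\mu'\rangle
&=-2\langle U'+\varepsilon V',V'\rangle-2\langle W',KU'\rangle\\
&\le-2\varepsilon\|V'\|_2^2+2\kappa\|W'\|_2^2\\
&\le-2\varepsilon\|V'\|_2^2+4\kappa D(\mu).
\end{aligned}$$
Multiply by $e^{-4\kappa t}$ and integrate. Since $D\ge0$,
$$\int_0^T\|\varepsilon V'\|_2^2\,dt\le\frac{\varepsilon}{2}\,e^{4\kappa T}D(b+Ka). \tag{7}$$
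By the Cauchy–Schwarz inequality,
$$d(U,V)\le\|a-u_0\|_1+e^{2\kappa T}\sqrt{\varepsilon T\,D(b+Ka)/2}\,.$$
Choose first $a$ and then $\varepsilon$. ∎

**Proof of Theorem 1.** Sampling a test curve on any grid gives a scheme $(z_k,y_k)=(U(t_k),V(t_k))$, with residuals
$$e_k=\int_{t_{k-1}}^{t_k}\big[U'(t)-A(U(t_k),V(t_k))\big]\,dt .$$
Both $U$ and $A(U,V)$ are Lipschitz in time, so
$$\|z_0-u_0\|_1+R\le d(U,V)+O(h). \tag{8}$$
The implied constant depends on the curve but not on the grid.

*Existence.* Take test curves $(U_n,V_n)$ with defects $d_n\to0$. Fix $n$ and $m$, and sample the two curves on a common grid. Apply Lemma 2 and (8), and let $h\to0$. This gives
$$\sup_{t\le T}\|U_n(t)-U_m(t)\|_1\le e^{\omega T}(d_n+d_m).$$
Hence $U_n$ converges in $C([0,T];L^1)$ to a function $u$ with $u(0)=u_0$.

Given $\eta>0$, choose $n$ so that $d_n<\eta$ and $\sup_t\|U_n(t)-u(t)\|_1<\eta$. By (8), sampling $(U_n,V_n)$ on any sufficiently fine grid gives a scheme satisfying (2). Thus $u$ is a mild solution. We may take $t_0=0$ and $t_N=T$, and (8) also allows us to replace $z_0$ by $u_0$.

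*Uniqueness and continuous dependence.* Let $\tilde u$ be any mild solution, with datum $\tilde u_0$. Take a scheme satisfying (2) for $\tilde u$, and sample $(U_n,V_n)$ on the grid of that scheme. Apply Lemma 2 and (8), and let $\eta\to0$ with $n$ fixed. Since $\tilde u$ and $U_n$ are continuous,
$$\sup_{t\le T}\|\tilde u(t)-U_n(t)\|_1\le e^{\omega T}\big(\|\tilde u_0-u_0\|_1+d_n\big).$$
Now let $n\to\infty$. If $\tilde u_0=u_0$, we get $\tilde u=u$. The same argument on $[0,t]$ gives (3). ∎

**Remark.** Exact Euler steps need not exist under the hypotheses of Theorem 1. For the logarithmic potential, $\operatorname{Ran}\gamma=(-1,1)$. An exact step from $u_0\equiv1$ would have mean $1$ and values in $(-1,1)$, which is impossible.

## 3. Strong solutions

A *strong solution* of (1) is a function $u\in C([0,T];L^1)\cap W^{1,1}_{\rm loc}((0,T);L^1)$ with $u(0)=u_0$ such that, for a.e. $t$, there is $v(t)$ with $(u(t),v(t))\in\Gamma$ and $u'(t)=A(u(t),v(t))$.

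Write $\bar f=\int f\,d\nu$. Note that $\Delta1=0$ and $\overline{\Delta f}=0$. The Poincaré inequality states that, for some $\lambda>0$,
$$\lambda\|f-\bar f\|_2^2\le D(f)\qquad\text{for all }f\in L^2. \tag{9}$$
Put $j(r)=\int_0^r\beta(s)\,ds$ for real $r\in[\gamma^-,\gamma^+]$, and $j(r)=+\infty$ otherwise. Then $j$ is convex and nonnegative, and $\partial j=\gamma^{-1}$.

**Theorem 4.** *Assume (9). Let $u_0\in L^2$ satisfy $j(u_0)\in L^1$ and $\bar u_0\in\operatorname{Ran}\gamma$. Then the mild solution of (1) is its unique strong solution. Moreover, $u\in H^1(0,T;L^2)$, and $v$ can be chosen in $L^2(0,T;L^2)$.*

This is [MT, Theorem 4.13] without the assumptions that $\nu_1=\nu_2$ and that $m^2$ is reversible.

The condition $\bar u_0\in\operatorname{Ran}\gamma$ is automatic when $u_0$ takes values in $\operatorname{Ran}\gamma$, the set on which [MT] defines $j$. With our definition of $j$, it excludes only the constant data $u_0\equiv\gamma^\pm\notin\operatorname{Ran}\gamma$. It is necessary, because a strong solution conserves its mean and takes values in the interval $\operatorname{Ran}\gamma$ for a.e. $t$.

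*Proof.* **Uniqueness.** Let $Z$ be the difference of two strong solutions. For a.e. $t$, apply (4) to the steps from $u(t)-hu'(t)$ to $u(t)$ for the two solutions. These steps have zero residual, so
$$(1-\omega h)\|Z(t)\|_1\le\|Z(t)-hZ'(t)\|_1=\|Z(t-h)\|_1+o(h).$$
Thus $\frac d{dt}\|Z\|_1\le\omega\|Z\|_1$ a.e., and $Z=0$ by Gronwall's inequality.

**Choice of approximations.** If $\bar u_0$ is an endpoint of $\operatorname{Ran}\gamma$, then $u_0$ is constant. The constant pair $(u_0,\beta(u_0))$ then gives a solution that is both strong and mild. So assume $\gamma^-<\bar u_0<\gamma^+$.

Let $Q=(0,T)\times X$. Take the curves $(U_n,V_n)$ of Lemma 3 with $a_n\to u_0$ in $L^1$. By (7), we can choose $\varepsilon_n\le1$ so small that
$$\varepsilon_n\|b_n\|_2^2\le1,\qquad \varepsilon_nV_n'\to0\ \text{ in }L^2(Q).$$
Then $d_n\to0$, so $U_n$ converges to the mild solution $u$ in $C([0,T];L^1)$. We show that $U_n$ and $V_n$ are bounded in $L^2(Q)$, omitting the index $n$ on the curves.

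**Energy bound.** Convexity gives $0\le j(U)\le UV$ and
$$\langle V(s),U(t)-U(s)\rangle\le\int\big[j(U(t))-j(U(s))\big]d\nu\le\langle V(t),U(t)-U(s)\rangle .$$
Hence $\int j(U)\,d\nu$ is Lipschitz in time, with derivative $\langle V,U'\rangle$ a.e. Put
$$\Phi=\int j(U)\,d\nu+\frac\varepsilon2\|V\|_2^2+\frac12\|W\|_2^2 .$$
By (5), (6), Young's inequality and $|U|\le|W|$,
$$\Phi'=\langle W',V+W\rangle=-D(\mu)+\langle\Delta\mu,W-KU\rangle\le-\tfrac12D(\mu)+2(1+\kappa)^2\Phi .$$
The truncations satisfy $|a|\le|u_0|$ and $j(a)\le j(u_0)$, so $\Phi(0)$ is bounded independently of $n$. Gronwall's inequality therefore bounds $\sup_t\|U\|_2$ and $\int_0^TD(\mu)\,dt$ independently of $n$. By (9) and $V=\mu-KU$, the functions $V-\bar V$ are bounded in $L^2(Q)$.

**Bound on the mean.** We use a version of the argument of [KNP]. Choose $\delta>0$ and $s_\pm\in\mathbb R$ such that $r_\pm:=\bar u_0\pm2\delta$ belongs to $\gamma(s_\pm)$. Monotonicity gives
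$$0\le\langle V-s_\pm,U-r_\pm\rangle=\langle V-\bar V,U\rangle+(\bar V-s_\pm)(\bar U-r_\pm).$$
Since $A(U,V)$ has mean zero, $|\bar U(t)-\bar u_0|\le d_n\le\delta$ for large $n$. It follows that
$$s_--\delta^{-1}\|V-\bar V\|_2\|U\|_2\ \le\ \bar V\ \le\ s_++\delta^{-1}\|V-\bar V\|_2\|U\|_2 .$$
Thus $V_n$ is bounded in $L^2(Q)$.

**Passage to the limit.** Along a subsequence, $V_n\rightharpoonup v$ and $U_n\rightharpoonup u$ weakly in $L^2(Q)$, and $U_n\to u$ a.e. The map $A$ is bounded and linear, so
$$U_n'=A(U_n,V_n)-\varepsilon_nV_n'\rightharpoonup A(u,v).$$
Hence $u\in H^1(0,T;L^2)$ and $u'=A(u,v)$.

Finally, let $r\in\gamma(s)$. For every measurable $S\subset Q$,
$$\int_S(V_n-s)\arctan(U_n-r)\,d\nu\,dt\ge0 .$$
The first factor converges weakly in $L^2(Q)$. The second converges strongly, by dominated convergence. Therefore $(v-s)(u-r)\ge0$ a.e. Let $(s,r)$ run through a countable dense subset of the graph of $\gamma$. Maximality then gives $u\in\gamma(v)$ a.e. ∎

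### Two consequences

*Gradient flow.* Suppose, in addition to the hypotheses of Theorem 4, that $\nu$ is reversible for $m^2$. Then $K$ is self-adjoint, and the Ginzburg–Landau energy is
$$\mathcal E(u)=\int j(u)\,d\nu+\tfrac12\langle Ku,u\rangle .$$
By (9), $-\Delta$ is invertible on the mean-zero functions in $L^2$. It defines there the inner product $(f,g)_{-1}=\langle(-\Delta)^{-1}f,g\rangle$. Since $v\in\partial j(u)$, for a.e. $t$ and every mean-zero $\varphi\in L^2$,
$$\liminf_{\tau\downarrow0}\frac{\mathcal E(u+\tau\varphi)-\mathcal E(u)}{\tau}\ge\langle v+Ku,\varphi\rangle=(-u',\varphi)_{-1}.$$
So $u$ is the $H^{-1}$ gradient flow of $\mathcal E$ in the sense of [MT, Remark 4.14].

*Regional Neumann problem.* The problem on a subset $\Omega\subset X$ in [MT, Theorem 4.8] is problem (1) for the walks that stay in place instead of leaving $\Omega$. Theorems 1 and 4 apply to it directly.

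## References

[AMRT] F. Andreu-Vaillo, J. M. Mazón, J. D. Rossi, J. J. Toledo-Melero, *Nonlocal Diffusion Problems*, Math. Surveys Monogr. 165, AMS, 2010.

[BHSW] D. Bianchi, B. Hua, A. G. Setti, R. K. Wojciechowski, *The generalized porous medium equation on graphs: well-posedness, extinction, and mass conservation*, arXiv:2607.23091.

[BKSW] D. Bianchi, M. Keller, A. G. Setti, R. K. Wojciechowski, *On the accretivity and m-accretivity of Laplacians and porous medium-type operators on graphs*, arXiv:2607.09625.

[Br] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[BS] H. Brezis, W. A. Strauss, *Semi-linear second-order elliptic equations in $L^1$*, J. Math. Soc. Japan 25 (1973), 565–590.

[CL] M. G. Crandall, T. M. Liggett, *Generation of semi-groups of nonlinear transformations on general Banach spaces*, Amer. J. Math. 93 (1971), 265–298.

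[DS] E. DiBenedetto, R. E. Showalter, *Implicit degenerate evolution equations and applications*, SIAM J. Math. Anal. 12 (1981), 731–751.

[GGG] C. G. Gal, A. Giorgini, M. Grasselli, *The nonlocal Cahn–Hilliard equation with singular potential: well-posedness, regularity and strict separation property*, J. Differential Equations 263 (2017), 5253–5297.

[GS] C. G. Gal, J. L. Shomberg, *Cahn–Hilliard equations governed by weakly nonlocal conservation laws and weakly nonlocal particle interactions*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 39 (2022), 1179–1234.

[GST] P. Gwiazda, J. Skrzeczkowski, L. Trussardi, *On the rate of convergence of Yosida approximation for the nonlocal Cahn–Hilliard equation*, arXiv:2306.12772.

[KNP] N. Kenmochi, M. Niezgódka, I. Pawłow, *Subdifferential operator approach to the Cahn–Hilliard equation with constraint*, J. Differential Equations 117 (1995), 320–356.

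[LR] P. D. Lax, R. D. Richtmyer, *Survey of the stability of linear finite difference equations*, Comm. Pure Appl. Math. 9 (1956), 267–293.

[MT] J. M. Mazón, J. Toledo, *Cahn–Hilliard equations on random walk spaces*, arXiv preprint, July 2022. Theorem numbers refer to this version.

[ST] M. Solera, J. Toledo, *Nonlocal doubly nonlinear diffusion problems with nonlinear boundary conditions*, arXiv:2103.00340.
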